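\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singular solutions of an inhomogeneous equation]{A short proof of the structure theorem for singular solutions of an inhomogeneous supercritical elliptic equation on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive radial solutions of $\Delta u+K(|x|)u^p+\mu f(|x|)=0$ on $\R^N$, where $K$ behaves like a power at $0$ and at $\infty$, and $p$ is supercritical.
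Katayama and Miyamoto proved that a singular solution with fast decay exists for only finitely many $\mu\ge 0$, and that on each remaining interval of parameters a singular solution either always exists or never exists.
We give a short self-contained proof under the same assumptions.
Its main tool is one monotone Pohozaev function, which replaces the asymptotic analysis of both slow-decay and fast-decay solutions.
We also recover their results on infinite multiplicity of bounded solutions.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

Let $N\ge 3$, $p>1$ and $\mu\ge 0$. Positive radial solutions of the equation
\[
\Delta u+K(|x|)u^p+\mu f(|x|)=0\quad\text{in }\R^N,
\]
possibly singular at the origin, are described by the problem
\begin{equation}\label{ODE}
\begin{cases}
(r^{N-1}u')'+r^{N-1}\bigl(K(r)u^p+\mu f(r)\bigr)=0 & \text{for } r>0,\\
u>0 & \text{for } r>0.
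\end{cases}
\end{equation}
The functions $K>0$ and $f\ge 0$, $f\not\equiv 0$, are continuous on $(0,\infty)$. Our hypotheses at the two ends are
\begin{align}
K(r)&=(k_0+o(1))r^{\alpha}, & f(r)&=O(r^{\nu}) &&\text{as } r\to 0,\label{H0}\\
K(r)&=(k_\infty+o(1))r^{\beta}, & f(r)&=O(r^{-q}) &&\text{as } r\to\infty,\label{Hinf}
\end{align}
where $k_0,k_\infty>0$, $\alpha,\beta,\nu>-2$ and $q>N$. The Sobolev and Joseph--Lundgren exponents are
\[
p_S(\alpha):=\frac{N+2+2\alpha}{N-2},\qquad
p_{JL}(\alpha):=1+\frac{2(2+\alpha)}{N-4-\alpha-\sqrt{(2+\alpha)(2N-2+\alpha)}},
\]
with the convention that $p_{JL}(\alpha)=\infty$ if $N\le 10+4\alpha$.

\begin{definition}
A solution $u\in C^2(0,\infty)$ of \eqref{ODE} is bounded if it has a finite limit as $r\to0$, and singular if $u(r)\to\infty$ as $r\to 0$.
It has fast decay if $u(r)=O(r^{2-N})$ as $r\to\infty$, and slow decay otherwise.
\end{definition}

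Our purpose is to give a simple proof of the following theorem, which is the main result of Katayama and Miyamoto \cite[Theorem 1.5]{KM}.

\begin{theorem}\label{T1}
Assume \eqref{H0}, \eqref{Hinf} and $p>\max\{p_S(\alpha),p_S(\beta)\}$.
Then either \eqref{ODE} has no singular solution for any $\mu\ge0$, or there are numbers $0\le\mu_1<\dots<\mu_m<\infty$, $m\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] For $\mu\in\{\mu_1,\dots,\mu_m\}$ there is a singular solution with fast decay.
\item[(b)] Let $I$ be one of the intervals $[0,\mu_1),(\mu_1,\mu_2),\dots,(\mu_{m-1},\mu_m)$.
Then either there is a singular solution with slow decay for every $\mu\in I$, or there is no singular solution for any $\mu\in I$.
\item[(c)] For $\mu>\mu_m$ there is no singular solution.
\end{enumerate}
\end{theorem}

Singular solutions matter because they govern large bounded solutions.
The next two statements are also from \cite{KM} (Theorems 1.2, 1.3 and Corollaries 1.7, 1.8).
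They play no part in the proof of Theorem~\ref{T1}, and we include them because they follow quickly from the same estimates.

\begin{theorem}\label{T2}
Assume \eqref{H0} and $p>p_S(\alpha)$, and fix $\mu\ge 0$.
\begin{enumerate}
\item[(i)] If \eqref{ODE} has bounded solutions $u_j$ with $\|u_j\|_\infty\to\infty$, then it has a singular solution.
\item[(ii)] If $p<p_{JL}(\alpha)$, the converse holds.
\end{enumerate}
\end{theorem}

For $K=r^\alpha$ and $\mu=0$, a multiple of $r^{-(2+\alpha)/(p-1)}$ is a singular solution with slow decay. A singular solution is unique (see Section~\ref{S3}), so the two theorems give:

\begin{corollary}
Let $K=r^\alpha$ and $p>p_S(\alpha)$, and let $f$ be as in \eqref{H0} and \eqref{Hinf}.
Then $\mu_1>0$, and for each $\mu\in[0,\mu_1)$ there is a singular solution with slow decay.
If also $p<p_{JL}(\alpha)$, then for each such $\mu$ there are bounded solutions with arbitrarily large supremum.
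\end{corollary}

We briefly review earlier work.
Existence for $\mu>0$ goes back to Bernard \cite{B}, and the threshold value of $\mu$ for existence was studied by Ishige and Katayama \cite{IK}.
Infinitely many solutions were found by Bae and Ni \cite{BN} and by Bae, Chang and Pahk \cite{BCP} for $p\ge p_{JL}$, and by Lai and Ge \cite{LG} when $K\equiv1$ and $f$ vanishes on a large ball.
Uniqueness of the singular solution was proved by Lai and Luo \cite{LL} for $p>p_{JL}$ under further conditions, including monotonicity of $r^{-\alpha}K$. For autonomous equations see Miyamoto and Naito \cite{MN}.
The only previous proof of Theorem~\ref{T1} that we know is the original one.

We keep the outline of that proof.
The parameters are divided into three sets $\calF$, $\calS$, $\calB$ (fast decay, slow decay, nonexistence).
The last two are open, and $\calF$ is finite because it is locally the zero set of an analytic matching function.
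The simplification lies in how these facts are obtained.

\begin{enumerate}
\item At infinity, \cite[Lemmas 6.7, 6.8]{KM} determine the asymptotics of slow-decay solutions by an analysis of their oscillations, and \cite[Lemmas 6.2--6.4]{KM} bound fast-decay solutions uniformly by rescaling to a Kelvin-transformed subcritical problem.
We replace both arguments by one differential inequality for a Pohozaev function $P$ (Lemma~\ref{LP}).
Slow decay means exactly that $P$ becomes negative, which is an open condition. If $P$ stays nonnegative, integrating the inequality leads to the uniform bound.
\item Since $\calF$ is then known to be compact, the matching function is needed only near one parameter. We prescribe the derivative at the matching radius instead of the coefficient at infinity. One contraction then suffices, and the two implicit function arguments of \cite[Lemma 6.5]{KM} disappear.
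\item At the origin, an explicit Lyapunov function replaces the convergence lemma quoted from \cite{MN}. A constant-coefficient integral equation gives existence, uniqueness and analyticity together, without the linear theory of \cite[Lemmas 3.1, 3.2]{KM}.
\item Nonexistence for large $\mu$, quoted in \cite{KM} from \cite{IK}, follows from the elementary inequality \eqref{basic}.
\end{enumerate}

For $\mu=0$, classifying radial solutions by the sign of a Pohozaev function is a well-known method; see \cite{DN,KYY,CY}.
The usual identity involves $K'$, and it was avoided in \cite{KM} so as not to restrict $K$.
We use the limiting weight $k_\infty r^\beta$ in place of $K$ (frozen coefficients are familiar in phase-plane analysis, see e.g.\ \cite{DFS}) and add a term that compensates for $f$. Superharmonicity then controls all the errors.
The Lyapunov function \eqref{V} is the sum of the two classical energies of a Li\'enard equation.
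The barrier in Lemma~\ref{Lasy} and the iteration of exponents in Lemma~\ref{Ldich} are standard; compare \cite[Theorem 2.4]{LL}.
The rescaling and the counting of intersections in Section~\ref{S6} are those of \cite{KM}.
Apart from textbook facts, no outside result is used.

Section~\ref{S2} contains the estimates near the origin, and Section~\ref{S3} constructs the singular solution.
Section~\ref{S4} treats the Pohozaev function.
Theorem~\ref{T1} is proved in Section~\ref{S5}, and Theorem~\ref{T2} in Section~\ref{S6}.

\section{A priori estimates}\label{S2}

From now on we assume \eqref{H0} and $p>p_S(\alpha)$. Then the constants
\[
n:=N-2,\quad \theta:=\frac{2+\alpha}{p-1},\quad a:=n-2\theta,\quad b:=\theta(n-\theta),\quad \gamma:=\Bigl(\frac{b}{k_0}\Bigr)^{\frac1{p-1}}
\]
are positive. The Emden--Fowler variable $w(t):=e^{\theta t}u(e^t)$ turns the equation into
\begin{equation}\label{weq}
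w''+aw'-bw+L(t)w^p+\mu g(t)=0,
\end{equation}
where $L(t):=e^{-\alpha t}K(e^t)\to k_0$ and $g(t):=e^{(2+\theta)t}f(e^t)\to0$ as $t\to-\infty$.
The letter $C$ denotes positive constants independent of $u$ and $\mu$.

\begin{lemma}\label{Lapr}
Every solution of \eqref{ODE} satisfies
\begin{equation}\label{cone}
0\le -ru'(r)\le nu(r)
\end{equation}
for all $r>0$, and $\mu/C\le u(r)\le Cr^{-\theta}$ for $0<r\le1$.
In particular, there is $\mu^*<\infty$ such that \eqref{ODE} has no solution for $\mu>\mu^*$.
\end{lemma}

\begin{proof}
Since $r^{N-1}u'$ decreases, $u$ is a positive concave function of $s=r^{-n}\in(0,\infty)$.
Hence $0\le s\,du/ds\le u$, which is \eqref{cone}.
Integrating the equation and using \eqref{cone}, we get
\begin{equation}\label{basic}
u(r)^p\int_0^r s^{N-1}K\,ds+\mu\int_0^r s^{N-1}f\,ds\le -r^{N-1}u'(r)\le nr^nu(r).
\end{equation}
The first term gives $u(r)^{p-1}\le Cr^{-2-\alpha}$ for $r\le1$.
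Fix $r_1\ge1$ for which the second integral is positive. Then $\mu\le Cu(r_1)\le Cu(r)$ for $r\le1$.
Taking $r=1$ bounds $\mu$.
\end{proof}

Put $h(x):=k_0x^p-bx$. By Lemma~\ref{Lapr}, every solution of \eqref{ODE} satisfies
\begin{equation}\label{pert}
0<w\le C,\qquad |w'|\le nw,\qquad w''+aw'+h(w)=\omega(t)w\qquad\text{for } t\le0,
\end{equation}
where $\omega(t):=(k_0-L(t))w^{p-1}-\mu e^{2t}f(e^t)/u(e^t)$ tends to $0$ as $t\to-\infty$, uniformly in $u$ and $\mu$.
For $x\ge0$ and $y\in\R$ let
\begin{equation}\label{V}
V(x,y):=\frac12y^2+\frac12\bigl(y+a(x-\gamma)\bigr)^2+2\int_\gamma^x h(s)\,ds.
\end{equation}
This function vanishes at $(\gamma,0)$, is positive elsewhere, and tends to $\infty$ at infinity. By the equation in \eqref{pert},
\begin{equation}\label{dV}
\frac{d}{dt}V(w,w')=-a\bigl(w'^2+(w-\gamma)h(w)\bigr)+\bigl(2w'+a(w-\gamma)\bigr)\omega w.
\end{equation}

\begin{lemma}\label{LV}
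For each $\ell>0$ there are $T\le0$ and $\delta>0$, independent of $\mu$ and of the solution $u$ of \eqref{ODE}, such that
\[
\frac{d}{dt}V(w,w')\le-\delta w\quad\text{whenever } t\le T \text{ and } V(w,w')\ge\ell.
\]
\end{lemma}

\begin{proof}
Since $w\le C$, we have
\[
w'^2+(w-\gamma)h(w)\ge w\bigl[C^{-1}w'^2+(w-\gamma)(k_0w^{p-1}-b)\bigr].
\]
The bracket is positive except at $(w,w')=(\gamma,0)$. It therefore has a positive lower bound on the compact set $\{0\le w\le C,\ |w'|\le nw,\ V\ge\ell\}$.
The last term of \eqref{dV} is $o(1)w$ as $t\to-\infty$, uniformly in $u$ and $\mu$.
\end{proof}

\begin{lemma}\label{Lasy}
Every singular solution of \eqref{ODE} satisfies $r^\theta u(r)\to\gamma$ as $r\to0$.
\end{lemma}

\begin{proof}
Otherwise $\limsup_{t\to-\infty}V(w,w')>\ell$ for some $\ell>0$.
Take $T$ from Lemma~\ref{LV} and a point $t_0\le T$ at which $V>\ell$.
Going backward from $t_0$, we see that $V>\ell$ and $dV/dt\le-\delta w$ on $(-\infty,t_0]$.
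As $V(w,w')$ is bounded, $w$ is integrable there. As $w'$ is bounded, $w(t)\to0$ as $t\to-\infty$.

Fix $\lambda\in(\theta/p,\theta)$. By \eqref{pert} we have $w''+aw'=(b+o(1))w$, and $b=\theta^2+a\theta$. Hence
\[
w''+aw'\ge(\lambda^2+a\lambda)w\quad\text{on some interval }(-\infty,t_1].
\]
The function $w(t)-w(t_1)e^{\lambda(t-t_1)}$ satisfies the same inequality, so it has no positive interior maximum. It vanishes at both ends, and thus $w=O(e^{\lambda t})$.
It follows that $Ku^p+\mu f=O(r^{\kappa-2})$ as $r\to 0$, where $\kappa:=\min\{p\lambda-\theta,\nu+2\}>0$.
Since $r^{N-1}u'\to0$ by Lemma~\ref{Lapr}, integration of \eqref{ODE} gives $u'=O(r^{\kappa-1})$.
So $u$ is bounded, a contradiction.
\end{proof}

\section{Singular solution}\label{S3}

Analyticity in $\mu$ will come from Picard iteration with complex $\mu$.
For an interval $I$ and $0<\e<c$, let
\[
X(I,c,\e):=\{y\in C(I;\C):\ |y-c|\le\e \text{ on } I\},
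\]
with the supremum metric. For $y$ in this set, $y^p$ denotes the principal branch.
We shall meet two families of integral operators, indexed by $\mu$ in a complex disc, that map such a set into itself with Lipschitz constant $1/2$.
In both cases the iterates of the constant $c$ are jointly continuous, holomorphic in $\mu$, and real for real $\mu$.
They converge uniformly, so the fixed point has the same three properties.

We also use the standard dependence theorem for a system $y'=F(r,y,\mu)$, where $F$ is continuous and is holomorphic in $(y,\mu)$: a solution on a compact interval persists under small changes of $\mu$ and of the initial value, and depends holomorphically on them \cite[Chapter 1]{CL}.

\begin{theorem}\label{Tsing}
For each $\mu\in\R$, the differential equation in \eqref{ODE} has exactly one positive solution $u_\mu$ near $0$ with $r^\theta u_\mu(r)\to\gamma$ as $r\to0$.
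Let $(0,\rho(\mu))$ be the maximal interval on which it exists and is positive.
If $r<\rho(\mu_0)$, then $r<\rho(\mu)$ for $\mu$ near $\mu_0$, and $u_\mu(r)$ and $u_\mu'(r)$ are real analytic in $\mu$ near $\mu_0$.
\end{theorem}

\begin{proof}
Write \eqref{weq} as
\[
w''+aw'+(p-1)b(w-\gamma)=Q(t,w,\mu):=b\gamma+pb(w-\gamma)-L(t)w^p-\mu g(t).
\]
Let $G$ solve $G''+aG'+(p-1)bG=0$ with $G(0)=0$ and $G'(0)=1$.
Both characteristic roots have negative real part. Hence $G,G'\in L^1(0,\infty)$, and no nonzero solution of this linear equation is bounded near $-\infty$.
For bounded positive continuous $w$ on $(-\infty,T]$, equation \eqref{weq} is therefore equivalent to
\begin{equation}\label{IE0}
w(t)=\gamma+\int_{-\infty}^tG(t-s)Q(s,w(s),\mu)\,ds.
\end{equation}

Fix $M>0$ and put $A:=\|G\|_{L^1(0,\infty)}$.
We have $Q(t,\gamma,\mu)=(k_0-L)\gamma^p-\mu g$ and $Q_w=p(k_0\gamma^{p-1}-Lw^{p-1})$. So there are $\e\in(0,\gamma)$ and $T_0$ such that
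\[
A|Q_w(t,w,\mu)|\le\frac12,\qquad A|Q(t,\gamma,\mu)|\le\frac\e2
\]
for $t\le T_0$ and all complex $w,\mu$ with $|w-\gamma|\le\e$, $|\mu|<M$.
Thus the right side of \eqref{IE0} is a $\frac12$-contraction of $X((-\infty,T],\gamma,\e)$ for every $T\le T_0$.
The fixed point $w_\mu$ for $T_0$ restricts to the fixed point for each $T\le T_0$, and
\[
\sup_{t\le T}|w_\mu(t)-\gamma|\le2A\sup_{t\le T}|Q(t,\gamma,\mu)|\to0\quad\text{as }T\to-\infty.
\]
Any solution tending to $\gamma$ lies in $X((-\infty,T],\gamma,\e)$ for some $T\le T_0$, and so coincides with $w_\mu$.
Finally, for $t\le T_0$, both $w_\mu(t)$ and $w_\mu'(t)=\int_{-\infty}^tG'(t-s)Q(s,w_\mu(s),\mu)\,ds$ are holomorphic in $|\mu|<M$.
Since $M$ is arbitrary, the dependence theorem gives the remaining assertions.
\end{proof}

By Lemma~\ref{Lasy}, problem \eqref{ODE} has a singular solution if and only if $\rho(\mu)=\infty$, and then $u_\mu$ is the only one.
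Hence $[0,\infty)$ is the disjoint union of
\begin{align*}
\calF&:=\{\mu\ge0:\ \rho(\mu)=\infty \text{ and $u_\mu$ has fast decay}\},\\
\calS&:=\{\mu\ge0:\ \rho(\mu)=\infty \text{ and $u_\mu$ has slow decay}\},\\
\calB&:=\{\mu\ge0:\ \rho(\mu)<\infty\}.
\end{align*}
We record a continuation criterion. For $0<r_1<\rho(\mu)$,
\begin{equation}\label{cont}
\text{if $u_\mu$ satisfies \eqref{cone} on $[r_1,\rho(\mu))$, then $\rho(\mu)=\infty$.}
\end{equation}
Indeed, \eqref{cone} gives $(r_1/r)^nu_\mu(r_1)\le u_\mu(r)\le u_\mu(r_1)$ and bounds $u_\mu'$.

\section{Pohozaev function}\label{S4}

In this section and the next we assume all the hypotheses of Theorem~\ref{T1}. The condition $p>p_S(\beta)$ means that
\begin{equation}\label{exps}
\tilde\theta:=\frac{2+\beta}{p-1}\ <\ \sigma:=\frac{N+\beta}{p+1}\ <\ \frac n2.
\end{equation}
For $\mu\ge0$, $u=u_\mu$ and $0<r<\rho(\mu)$, define
\begin{equation}\label{P}
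P_\mu(r):=r^{N-1}u'(ru'+nu)+\frac{2k_\infty}{p+1}r^{N+\beta}u^{p+1}+n\mu u\int_r^\infty s^{N-1}f\,ds.
\end{equation}
Observe that \eqref{cone} holds at $r$ exactly when the first term of \eqref{P} is nonpositive.

\begin{lemma}\label{LP}
There are $R\ge1$ and $\delta>0$, independent of $\mu\ge 0$, such that
\[
P_\mu'(r)\le-\delta r^{N-1+\beta}u_\mu(r)^{p+1}
\]
at every $r\in[R,\rho(\mu))$ at which $u_\mu$ satisfies \eqref{cone}.
\end{lemma}

\begin{proof}
The equation gives $(ru'+nu)'=-r(Ku^p+\mu f)$. Hence the first term of \eqref{P} has derivative $-r^{N-1}(2ru'+nu)(Ku^p+\mu f)$, and
\begin{align*}
P_\mu'={}&-k_\infty(n-2\sigma)r^{N-1+\beta}u^{p+1}-r^{N-1}(2ru'+nu)(K-k_\infty r^\beta)u^p\\
&-2\mu r^{N-1}(ru'+nu)f+n\mu u'\int_r^\infty s^{N-1}f\,ds.
\end{align*}
Under \eqref{cone}, both terms on the second line are nonpositive and $|2ru'+nu|\le nu$.
Take $\delta:=k_\infty(n-2\sigma)/2$, and take $R$ so large that $n|r^{-\beta}K(r)-k_\infty|\le\delta$ for $r\ge R$.
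\end{proof}

\begin{lemma}\label{Ldich}
A number $\mu\ge0$ belongs to $\calS$ if and only if $P_\mu(r_1)<0$ for some $r_1\in[R,\rho(\mu))$.
Moreover, there is $\Lambda>0$ such that
\begin{equation}\label{unif}
r^nu_\mu(r)\le\Lambda\quad\text{for all } r\ge R \text{ and } \mu\in\calF.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_\mu$, and suppose first that $P_\mu(r_1)<0$.
At each $r\ge R$ where $P_\mu<0$, the first term of \eqref{P} is negative, so \eqref{cone} holds and $P_\mu'<0$.
Therefore $P_\mu\le P_\mu(r_1)<0$ and \eqref{cone} hold on all of $[r_1,\rho(\mu))$, and $\rho(\mu)=\infty$ by \eqref{cont}.
If $u$ had fast decay, each term of \eqref{P} would tend to $0$ by \eqref{cone} and \eqref{exps}. Hence $\mu\in\calS$.

Both assertions now follow if we prove that $u\le Cr^{-n}$ on $[R,\infty)$ whenever $\rho(\mu)=\infty$ and $P_\mu\ge0$ on $[R,\infty)$.
In this case Lemma~\ref{Lapr} bounds $\mu$, $u(R)$ and $|u'(R)|$ by a constant.
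Since $u$ is nonincreasing, Lemma~\ref{LP} yields
\[
\delta u(r)^{p+1}\int_R^r s^{N-1+\beta}\,ds\le P_\mu(R)-P_\mu(r)\le C.
\]
Together with $u(r)\le u(R)$, this gives $u\le Cr^{-\sigma}$ on $[R,\infty)$.

It remains to improve the exponent. Suppose that $u\le Cr^{-\lambda}$ on $[R,\infty)$ with $\lambda>\tilde\theta$, and that $\lambda':=p\lambda-2-\beta\ne n$. Then
\[
-r^{N-1}u'(r)\le C+\int_R^r s^{N-1}(Ku^p+\mu f)\,ds\le C(1+r^{n-\lambda'}),
\]
and integration of $-u'$ over $(r,\infty)$ gives $u\le Cr^{-\min\{\lambda',n\}}$.
Note that $\lambda'-\tilde\theta=p(\lambda-\tilde\theta)$.
Start from a fixed $\lambda\in(\tilde\theta,\sigma]$ for which none of the numbers $\tilde\theta+p^j(\lambda-\tilde\theta)$, $j\ge1$, equals $n$.
After a fixed number of steps we obtain $u\le Cr^{-n}$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}

\begin{lemma}\label{Lmatch}
For each $\mu_0\in\calF$ there are an open interval $I\ni\mu_0$ and a real analytic function $H$ on $I$ such that
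$\calF\cap I=\{\mu\in I:\ \mu\ge0,\ H(\mu)=0\}$.
\end{lemma}

\begin{proof}
For a radius $\tau\ge R$ to be chosen, put $\xi(\mu):=-\tau^{N-1}u_\mu'(\tau)/n$ and
\[
J_\mu[y](r):=\frac1n\int_\tau^\infty\min\{1,(r/s)^n\}\bigl(s^{N-1-np}K(s)y(s)^p+\mu s^{N-1}f(s)\bigr)\,ds,\quad r\ge\tau.
\]
The weights $s^{N-1-np}K$ and $s^{N-1}f$ are integrable on $(1,\infty)$, since $np>N+\beta$ and $q>N$.
If $y$ is bounded, positive and continuous on $[\tau,\infty)$ and $v:=r^{-n}y$, then Fubini's theorem shows that the equation
\begin{equation}\label{IEinf}
y=\xi(\mu)+J_\mu[y]
\end{equation}
is the same as
\[
v(r)=\int_r^\infty t^{1-N}\Bigl(n\xi(\mu)+\int_\tau^t s^{N-1}(Kv^p+\mu f)\,ds\Bigr)dt.
\]
So \eqref{IEinf} says exactly that $v$ solves the differential equation on $[\tau,\infty)$ with $v'(\tau)=u_\mu'(\tau)$.

The function $-r^{N-1}u_{\mu_0}'(r)/n$ is strictly increasing. By \eqref{cone} and \eqref{unif}, it has a limit $\eta\in(0,\Lambda]$ as $r\to\infty$.
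Fix $\tau$ so large that
\begin{equation}\label{small}
|\xi(\mu_0)-\eta|<\frac\eta4,\qquad \|J_\mu[y]\|_\infty\le\frac\eta4,\qquad \|J_\mu[y]-J_\mu[z]\|_\infty\le\frac12\|y-z\|_\infty
\end{equation}
for all complex $\mu$ with $|\mu-\mu_0|<1$ and all continuous $y,z$ with values in the half-disc $\{x\in\C:\operatorname{Re}x>0,\ |x|\le2\Lambda\}$.
By Theorem~\ref{Tsing}, there is an open disc $D$ with center $\mu_0$ and radius less than $1$ such that $\rho>\tau$ on $I:=D\cap\R$, the functions $u_\mu(\tau)$ and $\xi(\mu)$ extend holomorphically to $D$, and $|\xi-\eta|<\eta/4$ on $D$.
For $\mu\in D$, the right side of \eqref{IEinf} is a $\frac12$-contraction of $X:=X([\tau,\infty),\eta,\eta/2)$.
Let $y_\mu$ be its fixed point. Then
\[
H(\mu):=y_\mu(\tau)-\tau^nu_\mu(\tau)
\]
is real analytic on $I$.

Let $\mu\in I$, $\mu\ge0$. If $H(\mu)=0$, then the positive solution $r^{-n}y_\mu$ has the same Cauchy data at $\tau$ as $u_\mu$, so $\mu\in\calF$.
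Conversely, let $\mu\in\calF$. Then $y:=r^nu_\mu$ satisfies $0<y\le\Lambda$ on $[\tau,\infty)$ by \eqref{unif}, and it solves \eqref{IEinf}.
By \eqref{small}, $|y-\eta|\le|\xi(\mu)-\eta|+\eta/4\le\eta/2$, that is, $y\in X$. Hence $y=y_\mu$ and $H(\mu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{Lapr} and \eqref{cont}, a number $\mu\ge0$ lies in $\calB$ if and only if $u_\mu$ violates \eqref{cone} at some $r<\rho(\mu)$.
By Lemma~\ref{Ldich}, it lies in $\calS$ if and only if $P_\mu(r)<0$ at some $r\in[R,\rho(\mu))$.
Both conditions are strict inequalities at a single radius, so $\calB$ and $\calS$ are open in $[0,\infty)$ by Theorem~\ref{Tsing}.
Since $(\mu^*,\infty)\subset\calB$, the set $\calF$ is compact.

If $\calF$ were infinite, it would have a largest accumulation point $\mu_0\in\calF$.
By the identity theorem, the function $H$ of Lemma~\ref{Lmatch} would vanish identically.
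Then $\calF$ would contain an interval $[\mu_0,\mu_0+\e)$, contrary to the choice of $\mu_0$. Hence $\calF$ is finite.

Each component of $[0,\infty)\setminus\calF$ is covered by the disjoint open sets $\calS$ and $\calB$, so it lies in one of them. The unbounded component lies in $\calB$.
If $\calF$ is empty, then $\calB=[0,\infty)$. Otherwise (a)--(c) hold with $\calF=\{\mu_1,\dots,\mu_m\}$.
\end{proof}

\begin{remark}
The proof does not need $r^{-\beta}K(r)$ to converge as $r\to\infty$. With a smaller $\delta$ in Lemma~\ref{LP}, it works when \eqref{Hinf} is replaced by
\[
\limsup_{r\to\infty}\Bigl|\frac{K(r)}{k_\infty r^\beta}-1\Bigr|<1-\frac{2\sigma}{n}=\frac{p-p_S(\beta)}{p+1},\qquad\int_1^\infty r^{N-1}f\,dr<\infty.
\]
\end{remark}

\section{Proof of Theorem~\ref{T2}}\label{S6}

This section uses only Section~\ref{S2}. Fix $\mu\ge0$, write $u_+:=\max\{u,0\}$, and for $\zeta>0$ consider
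\begin{equation}\label{IVP}
u(r)=\zeta-\frac1n\int_0^r\bigl(1-(s/r)^n\bigr)s\bigl(Ku_+^p+\mu f\bigr)\,ds.
\end{equation}
The functions $sK$ and $sf$ are integrable near $0$, and $u\mapsto u_+^p$ is Lipschitz on $(-\infty,\zeta]$.
By Picard iteration and Gronwall's inequality, \eqref{IVP} has a unique solution $u(\cdot,\zeta)\in C[0,\infty)$. It is strictly decreasing and depends continuously on $\zeta$ in $C^1_{\rm loc}(0,\infty)$.
A bounded solution of \eqref{ODE} satisfies $r^{N-1}u'\to0$ as $r\to0$ by \eqref{cone}, so it equals $u(\cdot,\zeta)$ with $\zeta=\|u\|_\infty$.

Put $\lambda:=\zeta^{-1/\theta}$. The function $\zeta^{-1}u(\lambda r,\zeta)$ solves \eqref{IVP} with $(\zeta,K,f)$ replaced by $(1,\lambda^{-\alpha}K(\lambda s),\lambda^{2+\theta}f(\lambda s))$.
By \eqref{H0} and Gronwall's inequality, it converges in $C^1_{\rm loc}(0,\infty)$ as $\zeta\to\infty$ to the solution $U$ with data $(1,k_0s^\alpha,0)$.
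In terms of $w(t,\zeta):=e^{\theta t}u(e^t,\zeta)$ and $W(t):=e^{\theta t}U(e^t)$, this reads
\begin{equation}\label{blow}
w(\cdot-\theta^{-1}\log\zeta,\zeta)\to W\quad\text{in } C^1_{\rm loc}(\R)\text{ as }\zeta\to\infty.
\end{equation}

\begin{lemma}\label{LW}
We have $W>0$ and $V(W,W')<V(0,0)$ on $\R$. If $p<p_{JL}(\alpha)$, then $W-\gamma$ changes sign infinitely often.
\end{lemma}

\begin{proof}
We have $(W,W')\to(0,0)$ as $t\to-\infty$. As long as $W>0$, identity \eqref{dV} holds for $W$ with $\omega=0$.
So $V(W,W')$ is nonincreasing, and it is strictly decreasing near $-\infty$.
At a first zero of $W$ we would have $W'\le0$ and hence $V(0,W')\ge V(0,0)$, which is impossible. This proves the first assertion.

The orbit is bounded, and by LaSalle's invariance principle its limit points as $t\to\infty$ satisfy $y^2+(x-\gamma)h(x)=0$.
The point $(0,0)$ is excluded by the decrease of $V$, so $W\to\gamma$.
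Thus $z:=W-\gamma\not\equiv0$ solves a linear equation $z''+az'+((p-1)b+o(1))z=0$ as $t\to\infty$.
For $p>p_S(\alpha)$, the condition $p<p_{JL}(\alpha)$ is equivalent to $(n-2\theta)^2<4(2+\alpha)(n-\theta)$, that is, to $a^2<4(p-1)b$.
Sturm's comparison theorem, applied to $e^{at/2}z$, shows that $z$ oscillates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) By Lemma~\ref{Lapr} and the equation, a subsequence of $u_j$ converges in $C^1_{\rm loc}(0,\infty)$ to a function $u\ge0$ that satisfies the differential equation and \eqref{cone}.
Let $w_j$ and $w$ be the Emden--Fowler transforms of $u_j$ and $u$.
Choose $\ell$ with $V(W(0),W'(0))<\ell<V(0,0)$, and take $T$ from Lemma~\ref{LV}.
For large $j$, \eqref{blow} gives $V(w_j,w_j')<\ell$ at $t_j:=-\theta^{-1}\log\|u_j\|_\infty$, and by Lemma~\ref{LV} this persists on $[t_j,T]$.
Hence $V(w,w')\le\ell<V(0,0)$ on $(-\infty,T]$.
Since $|w'|\le nw$, the function $w$ is bounded away from $0$ there, so $u(r)\to\infty$ as $r\to0$.
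By \eqref{cone}, $r^nu$ is nondecreasing, so $u>0$ on $(0,\infty)$.

(ii) Let $u^*$ be a singular solution, and let $Z(\zeta)$ be the number of zeros of $u(\cdot,\zeta)-u^*$ in $(0,\infty)$.
By \eqref{blow} and Lemmas~\ref{Lasy} and~\ref{LW}, $Z(\zeta)\to\infty$ as $\zeta\to\infty$.
Suppose that for every $\zeta\ge\zeta_0$ the function $u(\cdot,\zeta)$ vanishes somewhere, and is therefore negative for large $r$.
Then, locally uniformly in $\zeta\ge\zeta_0$, we have $u(r,\zeta)\le\zeta<u^*(r)$ for small $r$ and $u(r,\zeta)<0<u^*(r)$ for large $r$.
All zeros of the difference are simple, by uniqueness for the Cauchy problem.
So $Z$ is finite and locally constant on $[\zeta_0,\infty)$, hence constant, a contradiction.
Therefore $u(\cdot,\zeta)$ solves \eqref{ODE} for arbitrarily large $\zeta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} S.~Bae, T.~K.~Chang and D.~H.~Pahk,
\emph{Infinite multiplicity of positive entire solutions for a semilinear elliptic equation},
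J. Differential Equations \textbf{181} (2002), 367--387.

\bibitem{BN} S.~Bae and W.-M.~Ni,
\emph{Existence and infinite multiplicity for an inhomogeneous semilinear elliptic equation on $\R^n$},
Math. Ann. \textbf{320} (2001), 191--210.

\bibitem{B} G.~Bernard,
\emph{An inhomogeneous semilinear equation in entire space},
J. Differential Equations \textbf{125} (1996), 184--214.

\bibitem{CY} J.-L.~Chern and E.~Yanagida,
\emph{Structure of the sets of regular and singular radial solutions for a semilinear elliptic equation},
J. Differential Equations \textbf{224} (2006), 440--463.

\bibitem{CL} E.~A.~Coddington and N.~Levinson,
\emph{Theory of Ordinary Differential Equations},
McGraw-Hill, New York, 1955.

\bibitem{DFS} F.~Dalbono, M.~Franca and A.~Sfecci,
\emph{A bifurcation phenomenon for the critical Laplace and $p$-Laplace equation in the ball},
arXiv:2411.01186.

\bibitem{DN} W.-Y.~Ding and W.-M.~Ni,
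\emph{On the elliptic equation $\Delta u+Ku^{(n+2)/(n-2)}=0$ and related topics},
Duke Math. J. \textbf{52} (1985), 485--506.

\bibitem{IK} K.~Ishige and S.~Katayama,
\emph{Supercritical H\'enon type equation with a forcing term},
arXiv:2211.12066.

\bibitem{KM} S.~Katayama and Y.~Miyamoto,
\emph{Infinite multiplicity of positive solutions of an inhomogeneous supercritical elliptic equation on $\R^N$},
arXiv:2505.10503.

\bibitem{KYY} N.~Kawano, E.~Yanagida and S.~Yotsutani,
\emph{Structure theorems for positive radial solutions to $\operatorname{div}(|Du|^{m-2}Du)+K(|x|)u^q=0$ in $\R^n$},
J. Math. Soc. Japan \textbf{45} (1993), 719--742.

\bibitem{LG} B.~Lai and Z.~Ge,
\emph{Infinite multiplicity for an inhomogeneous supercritical problem in entire space},
Proc. Amer. Math. Soc. \textbf{139} (2011), 4409--4418.

\bibitem{LL} B.~Lai and Q.~Luo,
\emph{Uniqueness of singular solution of semilinear elliptic equation},
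arXiv:1001.2390.

\bibitem{MN} Y.~Miyamoto and Y.~Naito,
\emph{Fundamental properties and asymptotic shapes of the singular and classical radial solutions for supercritical semilinear elliptic equations},
NoDEA Nonlinear Differential Equations Appl. \textbf{27} (2020), Paper No.~52.

\end{thebibliography}

\end{document}
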